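\documentclass[12pt, reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{A dichotomy for the problems of Erd\H os and Chen on $n-2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Y.-G. Chen asked whether the common difference of an odd arithmetic progression free of integers $p+2^k$ must have a bounded odd prime factor. We prove that this is so if and only if, for some $r$, almost every integer is the sum of a power of two and an integer with at most $r$ distinct prime factors. It is not so if and only if a conjecture of Erd\H os from 1950 is true. An affirmative answer also settles two further problems and a conjecture of Chen, and yields Sierpi\'nski numbers without a covering set. Hence, unconditionally, either such Sierpi\'nski numbers exist or the conjecture of Erd\H os holds. The main tool is a local-global theorem: for almost all $n$, covering congruences determine the least number of distinct prime factors of $n-2^k$ up to an absolute constant.
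\end{abstract}

\section{Introduction}

Throughout, $p$ is a prime, $k$ is a positive integer, and $\omega(u)$ is the number of distinct prime factors of $u$. A \emph{progression} is an infinite arithmetic progression of positive integers, and it is \emph{odd} if all its terms are. Write $\U$ for the set of positive odd integers not of the form $p+2^k$. In 1934, Romanoff \cite{Romanoff} proved that the integers $p+2^k$ have positive lower density. In 1950, van der Corput \cite{Corput} proved the same for $\U$, and Erd\H os \cite{Erdos} used a covering system to find a progression inside $\U$. X.-G. Sun \cite{Sun} showed that a progression almost all of whose terms lie in $\U$ must come from a covering system. Y.-G. Chen \cite{Chen} showed that $\U$ is not a finite union of progressions up to a set of density zero. Related recent work includes \cite{CDL, CLTWW, Radomskii}.

How much can covering systems do here? Erd\H os \cite{Erdos} expected that there are covering systems with distinct and arbitrarily large moduli, and he noted that this would give the following.

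\medskip
{\bf Conjecture E.} {\it For every $r$ there is an odd progression with no term of the form $2^k+u$, where $u\ge1$ and $\omega(u)\le r$.}
\medskip

Hough \cite{Hough} proved that such systems do not exist; see also \cite{BBMST, KKL}. This does not decide Conjecture E, because $2$ may have the same order modulo many different primes. In the opposite direction, Erd\H os asked whether for each $\varepsilon>0$ there is an $r$ such that these integers $2^k+u$ have lower density at least $1-\varepsilon$. This is Problem 851 in \cite{Bloom}, where an affirmative solution by Price is recorded.

We say that a finite set $S$ of odd primes \emph{covers} an integer $a$ if every number $a-2^k$ is divisible by a member of $S$. If such a set exists, then $a$ is \emph{covered}. Let $\A$ be the union of all progressions contained in $\U$. Chen \cite{Chen} proved that $\A$ consists of the covered elements of $\U$, and he raised the following questions.

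\medskip
(C1) Is there a constant $c$ such that the common difference of every progression in $\U$ has an odd prime factor not exceeding $c$?

(C2) Does $\U\setminus\A$ have positive lower density?

(C3) Is there a positive odd integer $a$ which is not covered, although $2^k-a$ is composite for all large $k$?

(C4) Do the positive odd integers that are not covered have positive lower density?
\medskip

These are Problems 1.7, 1.8, 1.11 and Conjecture 1.14 of \cite{Chen}. Question (C3) is a relative of an older one. A positive odd integer $m$ is a \emph{Sierpi\'nski number} if all the numbers $m2^k+1$ are composite. A \emph{covering set} for it is a finite set of primes containing a divisor of each of these numbers. Erd\H os and Graham asked whether there is a Sierpi\'nski number with no covering set \cite[Problem 1113]{Bloom}. Izotov \cite{Izotov} and Filaseta, Finch and Kozek \cite{FFK} gave candidates, but none has been proved to lack one.

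We show that (C1) governs all of these questions.

\begin{theorem}\label{thm1}
The following statements are equivalent.

(i) The answer to {\rm (C1)} is affirmative.

(ii) There is an $r$ such that the integers $2^k+u$ with $u\ge1$ and $\omega(u)\le r$ have asymptotic density one.

(iii) Conjecture E is false.

(iv) Some odd progression contains no covered integer.

(v) Some odd progression is disjoint from $\A$.

(vi) The runs of consecutive positive odd integers that are all covered have bounded length.
\end{theorem}

\begin{theorem}\label{thm2}
If the statements in Theorem \ref{thm1} are true, then {\rm (C2)}, {\rm (C3)} and {\rm (C4)} have affirmative answers. Moreover, for large $x$ there are then $\gg x^{1/2}$ integers $a\le x$ as in {\rm (C3)}, and $\gg x^{1/4}$ Sierpi\'nski numbers up to $x$ with no covering set.
\end{theorem}

This leads to an unconditional alternative.

\begin{corollary}\label{cor1}
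Exactly one of the following holds.

(A) Questions {\rm (C1)--(C4)} all have affirmative answers, infinitely many Sierpi\'nski numbers have no covering set, and for some $r$ almost all positive integers are of the form $2^k+u$ with $u\ge1$ and $\omega(u)\le r$.

(B) For all $r$ and $H$, every progression has a subprogression whose terms $n$ have the following property: each of the numbers
$$n+h-2^k,\qquad (n+h)2^k+1\qquad (0\le h<H,\ k\ge1)$$
is divisible by more than $r$ distinct primes.
\end{corollary}

The hardest implication in Theorem \ref{thm1} rests on a result that needs no hypothesis. Let $\kappa(n)$ be the largest $t$ for which there is a finite set $S$ of odd primes such that every $n-2^k$ is divisible by at least $t$ members of $S$. Trivially $\omega(n-2^k)\ge\kappa(n)$ whenever $2^k<n$. For almost all $n$, this is nearly the whole truth.

\begin{theorem}\label{thm3}
There is an absolute constant $C$ such that
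$$\kappa(n)\le \min_{2^k<n}\omega(n-2^k)\le \kappa(n)+C$$
for all positive integers $n$ outside a set of asymptotic density zero.
\end{theorem}

In view of \cite{BBMST, Hough, KKL}, we expect that (A) is the true alternative. We have not been able to prove this, so each of (C1)--(C4), taken alone, remains open. The next theorem shows what a proof would have to overcome. It is in the spirit of Granville and Soundararajan \cite{GS}, who related another problem of Erd\H os on powers of two to Wieferich primes. For odd $d$, let $r_d$ be the order of $2$ modulo $d$, and let $F_n=2^{2^n}+1$.

\begin{theorem}\label{thm4}
If the answer to {\rm (C1)} is affirmative, then for every $y$ the sum of $1/r_p$, over the odd primes $p$ for which $r_p$ has no prime factor exceeding $y$, converges. In particular,
$$\sum_{n\ge0}\frac{\omega(F_n)}{2^n}<\infty .$$
\end{theorem}

The trivial bound $\omega(F_n)\ll 2^n/n$ just fails to give this. If all prime powers dividing $F_n$ are at most $2^{Dn}$, then $\omega(F_n)\ge 2^n/(Dn)$. So (A) implies that, for each fixed $D$, such $n$ have a convergent sum of reciprocals. By comparison, the known lower bounds for the largest prime power dividing $2^d-1$ stop near $d^2$; see the account in \cite{Jaswal}.

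Our last theorem is elementary and unconditional. Its first part was proved in \cite[Theorem 1.15]{Chen} under the assumption that there are infinitely many Mersenne primes.

\begin{theorem}\label{thm5}
(i) Every element of $\A$ lies in a progression contained in $\U$ whose common difference is squarefree.

(ii) The set $\U\setminus\A$ is infinite.
\end{theorem}

These results suggest two problems.

\begin{problem}
Does $\sum_n\omega(F_n)2^{-n}$ converge?
\end{problem}

\begin{problem}
Does an affirmative answer to {\rm (C4)} imply an affirmative answer to {\rm (C1)}?
\end{problem}

We prove Theorem \ref{thm3} in Section \ref{sec2} and Theorem \ref{thm1} in Section \ref{sec3}. Section \ref{sec4} deals with Theorem \ref{thm2} and Corollary \ref{cor1}, and Section \ref{sec5} with Theorems \ref{thm4} and \ref{thm5}.

\section{Proof of Theorem \ref{thm3}}\label{sec2}

Like Romanoff, we use a second moment. To reach density one we need the variance to be small compared with the square of the mean, and we must achieve this without increasing $C$. Two devices make that possible. We restrict $k$ to a class modulo a number $Q$ for which the primes not dividing $2^Q-1$ cause almost no correlation between different $k$. We also allow $n-2^k$ one extra prime factor from a long range, which makes the mean as large as we please.

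The first lemma finds $Q$. It uses no information about how the numbers $2^Q-1$ factor.

\begin{lemma}\label{lemQ}
Let $A\ge1$ and $\varepsilon>0$, and let $Q_0$ be a positive integer. There is a positive multiple $Q$ of $Q_0$ such that
$$\eta(Q):=\sum_{\substack{d>1\\ (d,\,2(2^Q-1))=1}}\mu^2(d)\frac{A^{\omega(d)}}{d}\cdot\frac{(r_d,Q)}{r_d}\le\varepsilon .$$
\end{lemma}

\begin{proof}
In this proof $d$ runs over odd squarefree positive integers, $w(d)=A^{\omega(d)}/d$, and implied constants may depend on $A$ and $Q_0$. Let $Y\ge1$. If $r_d\le Y$, then $d$ divides $N=\prod_{i\le Y}(2^i-1)\le 2^{Y^2}$. As in the usual proof of Romanoff's theorem, this gives
\begin{equation}\label{e1}
\sum_{r_d\le Y}w(d)\le\prod_{p\mid N}\Big(1+\frac1p\Big)^A\ll(\log 2Y)^A .
\end{equation}

Let $j,j_1,j_2,\dots$ be independent random elements of the ring $\widehat{\mathbb Z}$ of profinite integers, distributed according to Haar measure. For $Q\in\widehat{\mathbb Z}$ put
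$$G(Q)=\sum_{r_d\mid Q}w(d),\qquad G_1(Q)=\E\, G(Qj)=\sum_d w(d)\frac{(r_d,Q)}{r_d}.$$
Both functions take values in $[1,\infty]$. Let $Q$ be a positive integer, and write $d=d_1d_2$ with $d_1\mid 2^Q-1$ and $(d_2,2^Q-1)=1$. Then $r_d\mid Qj$ if and only if $r_{d_2}\mid Qj$. Hence
$$G_1(Q)=(1+\eta(Q))G(Q).$$

Suppose that the lemma is false. Then $G_1(Q)\ge(1+\varepsilon)G(Q)$ for every positive multiple $Q$ of $Q_0$. This inequality extends to every $Q\in Q_0\widehat{\mathbb Z}$: apply it to the positive integers $(Q,i!)$ with $i\ge Q_0$ and use monotone convergence. By induction on $t$,
\begin{equation}\label{e2}
\E\, G(Q_0j_1\cdots j_t)\ge(1+\varepsilon)^t .
\end{equation}

We show that the left side has only polynomial growth. Let $\tau_t(r)$ be the number of ordered factorizations $r=s_1\cdots s_t$. If $r\mid j_1\cdots j_t$, then $s_i\mid j_i$ for all $i$ in one of these factorizations. So this event has probability at most $\tau_t(r)/r$. For $p\ge t^2$ we have $\tau_t(p^\nu)p^{-\nu/2}\le t^\nu p^{-\nu/2}\le1$, and for every $p$ we have
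$$\tau_t(p^\nu)p^{-\nu/2}\le(1-p^{-1/2})^{-t}\le4^t.$$
Thus $\tau_t(r)\le4^{t^3}r^{1/2}$. Taking $r=r_d/(r_d,Q_0)$, we see that $r_d\mid Q_0j_1\cdots j_t$ with probability $\ll4^{t^3}r_d^{-1/2}$. Let $Y=16^{t^3}$. By \eqref{e1} and a dyadic decomposition,
$$\E\, G(Q_0j_1\cdots j_t)\ll\sum_{r_d\le Y}w(d)+Y^{1/2}\sum_{r_d>Y}\frac{w(d)}{r_d^{1/2}}\ll(\log Y)^A\ll t^{3A}.$$
For large $t$ this contradicts \eqref{e2}.
\end{proof}

From now on, $\E f$ is the mean value of a periodic function $f$ on $\mathbb Z$, and $c_q$ is the Ramanujan sum. We recall that $c_qc_{q'}=c_{qq'}$ when $(q,q')=1$, that $1_{d\mid m}=d^{-1}\sum_{q\mid d}c_q(m)$, and that
\begin{equation}\label{e3}
\E\, c_q(m-a)c_{q'}(m-a')=\begin{cases}c_q(a-a')&\text{if }q=q',\\ 0&\text{if }q\ne q'.\end{cases}
\end{equation}
Also
\begin{equation}\label{e4}
|c_q(m)|\le (q,m)\le \sum_{d\mid(q,m)}d .
\end{equation}

The second lemma supplies a lower bound sieve weight of Selberg's type. We estimate it by the Fourier method of \cite[Appendix D]{GT}.

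\begin{lemma}\label{lemf}
There is an absolute constant $B\ge4$ with the following property. Let $W$ be squarefree and divisible by all primes up to $100$, let $R$ be sufficiently large in terms of $W$, and put $V=(\varphi(W)/W)\log R$. Then there is a real function
$$f(m)=\sum_q\hat f(q)c_q(m),$$
where $q\le R^3$ runs over the squarefree integers prime to $W$, such that

(a) if $f(m)>0$, then $m$ has fewer than $B$ prime factors $p\le R$ with $p\nmid W$;

(b) $\hat f(1)\ge1/V$, and $|\hat f(q)|\le B^{\omega(q)}\hat f(1)/q$ for all $q$;

(c) $\E f^2\le B/V$.
\end{lemma}

\begin{proof}
Fix a smooth real function $\psi$ with compact support in $(-1,1)$ and $\psi(0)=1$. Let
$$\lambda(m)=\sum_{\substack{d\mid m\\ (d,W)=1}}\mu(d)\psi\Big(\frac{\log d}{\log R}\Big),\qquad
\nu(m)=|\{p\le R: p\nmid W,\ p\mid m\}|.$$
We first prove that, for $t\in\{2,4\}$ and squarefree $d$ prime to $W$,
\begin{equation}\label{e5}
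\E\lambda^2\ge\frac1{2V},\qquad \E\big(\lambda^t(1+\nu)^2\,1_{d\mid m}\big)\ll\frac{128^{\omega(d)}}{dV}.
\end{equation}
All implied constants in this proof are absolute, provided that $R$ is large in terms of $W$.

Write $\psi(v)=\int_{\mathbb R}e^{-v(1+i\xi)}\rho(\xi)\,d\xi$, where $\rho$ decreases rapidly. For $\xi\in\mathbb R^t$ and $p\nmid W$ put
$$z_l=\frac{1+i\xi_l}{\log R},\quad u_p=\prod_{l=1}^t(1-p^{-z_l}),\quad D_p=1+\frac{u_p-1}{p},\quad Z=\prod_{p\nmid W}D_p .$$
Since $|u_p-1|\le15p^{-1/\log R}$ and $p>100$, we have $|u_p|\le16$, $|D_p|\ge1/2$ and $Z\ll(\log R)^{15}$. Let $s$ be squarefree and prime to $W$. Expanding $\lambda^t$ and factoring the resulting absolutely convergent series, we get
\begin{equation}\label{e6}
\E\big(\lambda^t1_{s\mid m}\big)=\int_{\mathbb R^t}Z\prod_{p\mid s}\frac{u_p}{pD_p}\prod_{l=1}^t\rho(\xi_l)\,d\xi .
\end{equation}

Let $T$ run over the nonempty subsets of $\{1,\dots,t\}$, let $z_T=\sum_{l\in T}z_l$, and let $\zeta_W$ be the zeta function without its Euler factors at the primes dividing $W$. Then $D_p=1+\sum_T(-1)^{|T|}p^{-1-z_T}$, so
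$$Z=Z_0\prod_T\zeta_W(1+z_T)^{(-1)^{|T|}} .$$
Here $Z_0$ is an Euler product whose factors are $1+O(p^{-2})$ for $\operatorname{Re}z_l\ge0$ and equal $1$ at $z_1=\dots=z_t=0$. Since $\sum_T(-1)^{|T|}=-1$, it follows that, as $R\to\infty$,
\begin{equation}\label{e7}
Z=\frac{1+o(1)}{V}\prod_T\Big(\sum_{l\in T}(1+i\xi_l)\Big)^{(-1)^{|T|+1}}
\end{equation}
uniformly for $\max_l|\xi_l|\le(\log R)^{1/2}$. The product in \eqref{e7} grows at most polynomially in $\xi$. Outside this range we use $Z\ll(\log R)^{15}$ and the decay of $\rho$. We obtain
\begin{equation}\label{e8}
\int_{\mathbb R^t}(1+|\xi_1|)^2|Z|\prod_{l=1}^t|\rho(\xi_l)|\,d\xi\ll\frac1V,
\end{equation}
and, with $t=2$ and $s=1$,
$$V\,\E\lambda^2\longrightarrow\iint\frac{(1+i\xi_1)(1+i\xi_2)}{2+i\xi_1+i\xi_2}\rho(\xi_1)\rho(\xi_2)\,d\xi=\int_0^1\psi'(v)^2dv\ge1 .$$
This gives the first part of \eqref{e5}.

Next, $|u_p|\le8|z_1|\log p$, so the sum of $|u_p|/p$ over $p\le R$, $p\nmid W$, is $\ll1+|\xi_1|$. We sum \eqref{e6} over $s=ds'$, where $s'$ is a product of at most two distinct primes $p\le R$ not dividing $dW$. By \eqref{e8} the total is $\ll32^{\omega(d)}/(dV)$. Since
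$$(1+\nu(m))^2\ll(1+\omega(d))^2\sum_{s'}1_{s'\mid m}\le4^{\omega(d)}\sum_{s'}1_{s'\mid m},$$
the second part of \eqref{e5} follows.

Now let $f=\lambda^2(B_0-\nu)$. By \eqref{e5} we can choose the absolute constant $B_0$ so that $\E f\ge1/V$, and then $\E f^2\ll1/V$. The function $f$ is a linear combination of the functions $1_{d\mid m}$ with $d\le R^3$ squarefree and prime to $W$. So it has an expansion of the stated shape, and $\hat f(q)=\E(fc_q)/\varphi(q)$ by \eqref{e3}. From \eqref{e4} and \eqref{e5},
$$|\hat f(q)|\le\frac1{\varphi(q)}\sum_{d\mid q}d\,\E\big(|f|1_{d\mid m}\big)\ll\frac{129^{\omega(q)}}{\varphi(q)V}\le\frac{258^{\omega(q)}}{q}\hat f(1).$$
Hence (a), (b) and (c) hold if $B$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We prove the upper bound with $C=B+22$. Let $0<\varepsilon<1$ and $A=B^2$. Choose $Q_0$ so that every odd prime up to $100+A/\varepsilon$ divides $2^{Q_0}-1$, and take $Q$ from Lemma \ref{lemQ}. Let $W_0$ be the product of the distinct primes dividing $2(2^Q-1)$. Then
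\begin{equation}\label{e9}
\prod_{p\nmid W_0}\Big(1+\frac A{p^2}\Big)\le e^\varepsilon .
\end{equation}
Choose a squarefree integer $P$, prime to $W_0$, such that
$$\Lambda:=\sum_{p\mid P}\frac1{p-1}\ge\frac Q\varepsilon .$$
Let $\chi(m)=1$ if exactly one prime factor of $P$ divides $m$, and $\chi(m)=0$ otherwise. Since $1_{p\mid m}=(1+c_p(m))/p$, we have
$$\chi=\frac{\varphi(P)}P\sum_{p\mid P}\frac{1+c_p}{p-1}\prod_{p'\mid P/p}\Big(1-\frac{c_{p'}}{p'-1}\Big)=\sum_{q\mid P}\hat\chi(q)c_q,$$
where $p'$ runs over primes, $\hat\chi(1)=\Lambda\varphi(P)/P$ and
$$|\hat\chi(q)|\le\frac{\varphi(P)}P\cdot\frac{\Lambda+\omega(q)}{\varphi(q)}\le\frac{4^{\omega(q)}}q\hat\chi(1).$$

The numbers $Q$, $W_0$ and $P$ are now fixed, and $x\to\infty$. Take $f$ from Lemma \ref{lemf} with $W=W_0P$ and $R=x^{1/20}$. Then
$$g:=\chi f=\sum_q\hat g(q)c_q,$$
where $q\le PR^3$ is squarefree and prime to $W_0$. Put $\gamma=\hat g(1)=\hat\chi(1)\hat f(1)$. As $\chi$ and $f$ have coprime periods,
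\begin{equation}\label{e10}
\gamma\ge\frac\Lambda{\log R},\qquad|\hat g(q)|\le\frac{B^{\omega(q)}}q\gamma,\qquad\E g^2=\hat\chi(1)\,\E f^2\le B\gamma .
\end{equation}

Fix a class $b\pmod{W_0}$. The number of odd primes $p\mid W_0$ dividing $b-2^k$ depends only on $k$ modulo $Q$. Let $k_b$ minimize it. By the definition of $\kappa$, this minimum is at most $\kappa(n)$ for every $n\equiv b\pmod{W_0}$. Put
$$\mathcal K=\{k: 2^k\le x,\ k\equiv k_b\ (\mathrm{mod}\ Q)\},\qquad K=|\mathcal K|\sim\frac{\log x}{Q\log2},$$
and for $x<n\le2x$ with $n\equiv b\pmod{W_0}$ let
$$X(n)=\sum_{k\in\mathcal K}g(n-2^k).$$
Suppose that $X(n)>0$. Then $g(n-2^k)>0$ for some $k\in\mathcal K$. The positive integer $n-2^k$ has at most $\kappa(n)+1$ prime factors dividing $W_0$, exactly one dividing $P$, fewer than $B$ others up to $R$, and at most $20$ exceeding $R$. So $\omega(n-2^k)\le\kappa(n)+C$.

It remains to show that $X(n)$ is usually positive. Let $\Delta$ be the average of $(X(n)/(K\gamma)-1)^2$ over the integers $n$ under consideration. The function $c_q(n-2^k)c_{q'}(n-2^{k'})$ is bounded by $qq'$ and has period $qq'$, which is prime to $W_0$. So its average over these $n$ is given by \eqref{e3} with an error $O(W_0(qq')^2/x)$. By \eqref{e10}, these errors contribute to $\Delta$ at most
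$$O\Big(\frac{W_0}x\Big(\sum_{q\le PR^3}qB^{\omega(q)}\Big)^2\Big)\le x^{-2/5+o(1)}.$$
Therefore
\begin{equation}\label{e11}
\Delta=\frac1{K^2\gamma^2}\sum_{k,k'\in\mathcal K}\ \sum_{q>1}\hat g(q)^2c_q(2^k-2^{k'})+o(1).
\end{equation}
The terms with $k=k'$ contribute at most
$$\frac{\E g^2}{K\gamma^2}\le\frac B{K\gamma}\ll\frac Q\Lambda\le\varepsilon .$$
Now let $|k-k'|=Qj$ with $1\le j<K$. By \eqref{e4}, \eqref{e9} and \eqref{e10},
$$\frac1{\gamma^2}\sum_{q>1}\hat g(q)^2|c_q(2^k-2^{k'})|\le e^\varepsilon-1+e^\varepsilon\sum_{\substack{d>1,\ (d,W_0)=1\\ r_d\mid Qj}}\mu^2(d)\frac{A^{\omega(d)}}d .$$
Each $j$ arises from at most $2K$ pairs $(k,k')$, and $r_d\mid Qj$ holds for at most $K(r_d,Q)/r_d$ values of $j$. So the terms of \eqref{e11} with $k\ne k'$ contribute at most
$$e^\varepsilon-1+2e^\varepsilon\eta(Q)\ll\varepsilon .$$
Thus $\Delta\ll\varepsilon$ for large $x$, with an absolute implied constant. By Chebyshev's inequality, $X(n)\le0$ for only a proportion $O(\varepsilon)$ of the class. Summing over $b$, we find that the upper bound in the theorem fails for $O(\varepsilon x)$ integers in $(x,2x]$. Since $C$ does not depend on $\varepsilon$, the exceptional set has density zero.
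\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec3}

We compare each of the six statements with the following one.

\medskip
(P) {\it There is a constant $c$ such that no integer is covered by a set of primes all exceeding $c$.}
\medskip

The next lemma is essentially contained in \cite{Chen, Erdos}.

\begin{lemma}\label{lemAP}
Let $\{qh+b:h\ge0\}$ be an odd progression, and let $S$ be the set of odd prime factors of $q$.

(a) If the progression lies in $\U$, then $S$ covers each of its terms.

(b) If $S$ covers $b$, then for some $j$ the progression has a subprogression with common difference $2^jq$ that lies in $\U$.
\end{lemma}

\begin{proof}
(a) Otherwise $(b-2^k,q)=1$ for some $k$, and Dirichlet's theorem gives a term of the form $p+2^k$.

(b) A term outside $\U$ must equal $p+2^k$ with $p\in S$. Such numbers occupy at most $j|S|$ classes modulo $2^j$. The progression meets at least $2^j/q$ classes modulo $2^j$. For large $j$ it therefore meets a class containing none of these numbers, and this class gives the subprogression.
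\end{proof}

\begin{lemma}\label{lemB}
Suppose that {\rm (P)} is false, and let $r,H\ge1$. Then every progression has a subprogression, with common difference $M$ say, such that for each of its terms $n$, each of the numbers
$$n+h-2^k,\qquad(n+h)2^k+1\qquad(0\le h<H,\ k\ge1)$$
is divisible by more than $r$ distinct odd prime factors of $M$.
\end{lemma}

\begin{proof}
Let $q$ be the common difference of the given progression. Since (P) is false, we can choose one after another $2H(r+1)$ pairwise disjoint sets $S$ of primes exceeding $q$, each covering some integer $a_S$. An odd prime dividing $a_S$ divides no $a_S-2^k$, so we may assume that $S$ contains no such prime.

To each $h$ assign $2(r+1)$ of the sets. For half of them require $n+h\equiv a_S\pmod p$ for all $p\in S$. For the other half require $(n+h)a_S\equiv-1\pmod p$, so that
$$a_S\big((n+h)2^k+1\big)\equiv a_S-2^k\pmod p .$$
The Chinese remainder theorem now gives the subprogression.
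\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Suppose first that (P) holds. Then (i) follows from Lemma \ref{lemAP}(a). For any $n$ and any finite set $S$ of odd primes, some $n-2^k$ is divisible by no member of $S$ exceeding $c$. Hence $\kappa(n)\le\pi(c)$ for all $n$, and Theorem \ref{thm3} gives (ii). A set of density one meets every progression, so (iii) holds.

If $a$ is an odd multiple of all the odd primes up to $c$, then none of these primes divides any $a-2^k$. By (P), $a$ is not covered. This proves (iv), and (vi) follows at once. By Lemma \ref{lemAP}(a) every element of $\A$ is covered, so (v) holds as well.

Suppose next that (P) is false. Given $c$, take a set $S$ of primes exceeding $c$ that covers an integer $b$. We may assume that $b$ is positive and odd. Lemma \ref{lemAP}(b), with $q=2\prod_{p\in S}p$, gives a progression in $\U$ whose common difference has no odd prime factor up to $c$. So (i) is false.

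Lemma \ref{lemB} shows that Conjecture E is true, so (ii) and (iii) are false. It also shows that (iv) and (vi) are false. Finally, by Lemmas \ref{lemB} and \ref{lemAP}(b), every odd progression has a subprogression contained in $\U$. So (v) is false.
\end{proof}

\section{Proofs of Theorem \ref{thm2} and Corollary \ref{cor1}}\label{sec4}

We need two more lemmas. The first extends (P) to a single class of exponents.

\begin{lemma}\label{lemclass}
Assume {\rm (P)}. For each $Q\ge1$ there is a constant $c_Q$ with the following property. For all integers $a$ and $k_0$ and every finite set $S$ of odd primes exceeding $c_Q$, there is a $k\equiv k_0\pmod Q$ such that no member of $S$ divides $a-2^k$.
\end{lemma}

\begin{proof}
If not, there are pairwise disjoint finite sets $S_1,\dots,S_Q$ of odd primes exceeding $c$, and integers $a_j,k_j$, such that $a_j-2^k$ has a divisor in $S_j$ whenever $k\equiv k_j\pmod Q$. Choose $e_j\ge0$ with $k_j+e_j\equiv j\pmod Q$, and choose $a$ with
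$$a\equiv2^{e_j}a_j\pmod p\qquad(p\in S_j,\ 1\le j\le Q).$$
Then $a-2^k$ has a divisor in $S_1\cup\dots\cup S_Q$ for all large $k$, and hence for all $k$ by periodicity. This contradicts (P).
\end{proof}

The second lemma is unconditional. Its proof is a first moment count in a residue class, as in \cite{Corput, HR}.

\begin{lemma}\label{lemU}
The intersection of $\U$ with any odd progression has positive lower density.
\end{lemma}

\begin{proof}
Let the progression be $\{qh+b:h\ge0\}$, so that $q$ is even. Let $\ell$ run over the primes in $(q,y]$, and let $p_\ell$ be a prime factor of $2^\ell-1$. The order of $2$ modulo $p_\ell$ is $\ell$. So the primes $p_\ell$ are distinct and $p_\ell\ge2\ell+1$. Put $M=q\prod_\ell p_\ell$, and consider the class modulo $M$ given by $n\equiv b\pmod q$ and $n\equiv1\pmod{p_\ell}$ for all $\ell$.

Let $n=p+2^k\le x$ lie in this class. If some $\ell$ divides $k$, then $p=p_\ell$, and there are $O_y(\log x)$ such $n$. There are
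$$(1+o(1))\frac{\log x}{\log2}\prod_\ell\Big(1-\frac1\ell\Big)$$
other exponents $k$. By the prime number theorem for progressions, each of them gives at most $(1+o(1))x/(\varphi(M)\log x)$ values of $n$. So the integers $p+2^k$ have relative upper density in the class at most
$$\frac{q}{\varphi(q)\log2}\prod_{q<\ell\le y}\Big(1-\frac1\ell\Big)\Big(1+\frac1{2\ell}\Big).$$
This is less than $1$ when $y$ is large.
\end{proof}

\begin{remark}
Lemma \ref{lemU} gives a short proof of the main theorem of \cite{Chen}. If $\U$ agreed with a finite union of progressions up to density zero, then by Romanoff's theorem it would have density zero in some odd progression.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
By Section \ref{sec3} we may assume (P). Statement (iv) of Theorem \ref{thm1} answers (C4). Statement (v) and Lemma \ref{lemU} answer (C2).

For (C3) we follow the idea of \cite{FFK}: we take $a$ to be a square and cover only the odd exponents. Consider the following sixteen triples $(p,r_p,e_p)$:
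$$\begin{array}{lll}
(17,8,1),&(257,16,5),&(65537,32,13),\\
(641,64,29),&(6700417,64,61),&(7,3,1),\\
(241,24,11),&(97,48,23),&(673,48,47),\\
(31,5,1),&(151,15,3),&(41,20,15),\\
(1321,60,27),&(61681,40,39),&(4562284561,120,99),
\end{array}$$
together with the triple $(2,1,0)$, which serves only to make $a$ odd. From here on, $p$ denotes one of the fifteen odd primes displayed.

The classes $e_p\pmod{r_p}$ cover the odd integers. Indeed, the first five cover $1\pmod4$, the sixth covers $7\pmod{12}$, and the next three cover $11\pmod{12}$. The last six cover, in order, the classes $51$, $3$, $15$, $27\pmod{60}$ and $39$, $99\pmod{120}$, which make up $3\pmod{12}$. On the other hand, none of the classes contains a multiple of $30$, because $e_p$ is odd whenever $r_p$ is even, and $r_p\nmid e_p$ for $r_p=3,5,15$.

Every $p$ is congruent to $\pm1$ modulo $8$, so $2$ is a square modulo $p$. Hence there is a progression of odd integers $t$ such that $t^2\equiv2^{e_p}\pmod p$ for the fifteen primes, while every other odd prime up to $c_{30}$ divides $t$. Let $a=t^2$. For odd $k$, the number $2^k-a$ is divisible by one of the fifteen primes. For even $k$, it equals $(2^{k/2}-t)(2^{k/2}+t)$. So it is composite for all large $k$. If $30\mid k$, then $a-2^k$ has no prime factor up to $c_{30}$. By Lemma \ref{lemclass}, $a$ is not covered. This gives $\gg x^{1/2}$ values $a\le x$.

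For Sierpi\'nski numbers we use the construction of Izotov \cite{Izotov}. Let $t>1$ be odd, with
$$t\equiv1\pmod{3\cdot17\cdot257\cdot65537\cdot6700417},\qquad t\equiv2^8\pmod{641},$$
and let every other odd prime up to $c_4$ divide $t$. Put $m=t^4$, and let $2^i$ be the exact power of $2$ dividing $k$. For $i=0,2,3,4,5$ the number $m2^k+1$ is a proper multiple of $3$, $17$, $257$, $65537$, $6700417$ respectively. For $i\ge6$ it is a proper multiple of $641$. For $k=4j+2$ and $v=2^jt$ we have
$$m2^k+1=(2v^2+2v+1)(2v^2-2v+1).$$
So $m$ is a Sierpi\'nski number.

If $k\equiv2\pmod4$, then none of the six primes above divides $m2^k+1$, so all its prime factors exceed $c_4$. Suppose that $m$ has a covering set. Let $S$ consist of its members that divide $m2^k+1$ for some $k\equiv2\pmod4$. They do not divide $m$, so we can choose $a$ with $am\equiv-1$ modulo each of them. Then $a-2^k$ has a divisor in $S$ for every $k\equiv2\pmod4$, contrary to Lemma \ref{lemclass}. This gives $\gg x^{1/4}$ values $m\le x$.
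\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If (P) holds, then (A) follows from Theorems \ref{thm1} and \ref{thm2}. If (P) fails, then (B) follows from Lemma \ref{lemB}. The last assertion of (A) is incompatible with (B).
\end{proof}

\section{Proofs of Theorems \ref{thm4} and \ref{thm5}}\label{sec5}

\begin{lemma}\label{lemsmooth}
Let $d_1,d_2,\dots$ be positive integers, not necessarily distinct, whose prime factors lie in a finite set $T$. If $\sum_i1/d_i=\infty$, then finitely many of the $d_i$ are the moduli of a covering system.
\end{lemma}

\begin{proof}
We use induction on $|T|$, the case $T=\emptyset$ being trivial. Let $\ell\in T$. Finitely many powers $\ell^e$ with $\sum\ell^{-e}\ge1$ are always the moduli of a covering system. To see this, take them in increasing order, and choose each class inside the part of $\mathbb Z$ not yet covered, for as long as there is such a part.

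Let $d$ run over the positive integers whose prime factors lie in $T\setminus\{\ell\}$. Let $w_d$ be the sum of $\ell^{-e}$ over the terms $d_i=\ell^ed$. From these terms we can form at least $(w_d-1)/2$ disjoint finite groups, each with $1\le\sum\ell^{-e}<2$; if $w_d=\infty$, we can form infinitely many. By the Chinese remainder theorem, the moduli in one group can cover any prescribed class modulo $d$.

Replace each group by the single modulus $d$. Since $\sum_d1/d$ converges and $\sum_dw_d/d$ diverges, the new moduli have a divergent sum of reciprocals. By the induction hypothesis, finitely many of them are the moduli of a covering system. Covering each of its classes by the corresponding group proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
By Section \ref{sec3}, (P) holds with some constant $c$. Suppose that the sum diverges for some $y$. It still diverges when restricted to $p>c$. By Lemma \ref{lemsmooth}, there are a finite set $S$ of odd primes exceeding $c$ and classes $e_p\pmod{r_p}$, $p\in S$, that cover $\mathbb Z$. We may take $e_p\ge0$. Then $S$ covers any integer $a$ with $a\equiv2^{e_p}\pmod p$ for all $p\in S$, contrary to (P). The last assertion is the case $y=2$, since $r_p=2^{n+1}$ for every $p\mid F_n$.
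\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}]
(i) Let $a\in\A$. By Lemma \ref{lemAP}(a), some set $S$ covers $a$. For each $p\in S$ we choose an odd prime $q_p$ modulo which $a-p$ is not a power of $2$. If an odd prime divides $a-p$, we take that prime. Otherwise $a-p=\pm2^j$ with $j\ge1$, and the sign is negative because $a\in\U$. In this case we take $q_p=7$.

Let $M$ be the product of the distinct primes dividing $2\prod_{p\in S}pq_p$. Suppose that $p+2^k\equiv a\pmod M$ for some prime $p$. A member of $S$ divides $a-2^k$, and hence divides $p$. So $p\in S$ and $2^k\equiv a-p\pmod{q_p}$, which is impossible. Thus $\{Mh+a:h\ge0\}\subseteq\U$.

(ii) We use an identity of Crocker \cite{Crocker}. Let $j\ge3$, $N=2^j$ and $a=2^{N-1}-1$. Since $a-2^{N-1}=-1$, the integer $a$ is not covered, so $a\notin\A$. For $1\le k\le N-2$ we have
$$a-2^k=(2^N-1)-2^k(2^{N-1-k}+1).$$
If $2^i$ is the exact power of $2$ dividing $N-1-k$, then $i<j$ and $F_i$ divides both terms on the right. As $a-2^k\ge2^{N-2}-1>F_{j-1}$, the number $a-2^k$ is composite. Hence $a\in\U\setminus\A$ for every $j\ge3$.
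\end{proof}

\end{document}
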